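\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\N{\mathbb{N}} \def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}}
\def\mS{\mathbb{S}} \def\mT{\mathbb{T}} \def\mW{\mathbb{W}}
\def\CB{{\cal B}} \def\CK{{\cal K}} \def\CL{{\cal L}}
\def\ga{\mathfrak{a}} \def\gf{\mathfrak{f}} \def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}} \def\gq{\mathfrak{q}}
\def\Aut{{\rm Aut}} \def\Inn{{\rm Inn}} \def\Out{{\rm Out}}
\def\Pic{{\rm Pic}} \def\DPic{{\rm DPic}} \def\Sym{{\rm Sym}}
\def\Hom{{\rm Hom}} \def\End{{\rm End}} \def\Ad{{\rm Ad}}
\def\nil{{\rm nil}} \def\id{{\rm id}} \def\sn{{\rm sn}}
\def\s{\sigma} \def\g{\gamma} \def\ot{\otimes} \def\ra{\rightarrow}
\def\ov{\overline}

\begin{document}

\title{The groups of automorphisms of the algebras of one-sided inverses of commutative monoid algebras}
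\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the algebra $\mS_n$ of one-sided inverses of a polynomial algebra over a field of characteristic zero, Bavula proved that $\Aut(\mS_n)=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$. This algebra is the case $M=\N^n$ of an algebra $\mS(M)$ attached to a commutative monoid $M$. We find the outer automorphism group of $\mS(M)$ over {\em every} commutative ring and for {\em every} submonoid $M$ of $\Z^n$ without nonzero units, finitely generated or not. Over connected reduced rings we do so for all submonoids of torsion-free abelian groups that have an order unit. Over these rings,
$$\Aut(\mS(M))=\Aut(M)\ltimes\mT_M\ltimes\Inn(\mS(M))$$
if $M$ is a seminormal positive affine monoid or the positive cone of a lattice-ordered abelian group with an order unit. Over non-reduced rings, the algebra $\mS_n$ acquires new outer automorphisms. We also prove that, locally on the ground ring, every tilting complex over $\mS(M)$ is a shifted progenerator. This yields the Picard group and the derived Picard group of $\mS_n$ over every commutative ring. Over a field, they are $S_n\ltimes\mT^n$ and $\Z\times(S_n\ltimes\mT^n)$.

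$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries on the algebras $\mS(M)$.
\item Invertible bimodules and standard isomorphisms.
\item The groups $\Sym(M)$ and $\CK(M)$.
\item The group of automorphisms of the algebra $\mS(M)$.
\item A membership criterion and affine monoids.
\item The derived Picard group of the algebra $\mS(M)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper, $R$ is a nonzero commutative ring, $\nil(R)$ is its nilradical, and $K$ is a field of any characteristic. Algebras, homomorphisms, bimodules and equivalences are $R$-linear. The ring $R$ is {\em connected} if $0$ and $1$ are its only idempotents. For a group $\Gamma$, we write $C(R,\Gamma)$ for the group of locally constant maps ${\rm Spec}(R)\ra\Gamma$; it is $\Gamma$ when $R$ is connected.

A {\em monoid} is a submonoid $M$ of a torsion-free abelian group, and $G:=M-M$. The monoid is {\em positive} if $M\cap(-M)=0$, and {\em affine} if it is finitely generated. An element $e\in M$ is an {\em order unit} if $G=M-\N e$. Every submonoid of $\Q^n$ has one (Lemma \ref{unit}).

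\medskip

{\it Definition}. The {\em algebra of one-sided inverses} $\mS(M)$ of the monoid algebra $R[M]=\bigoplus_{u\in M}Rx^u$ is the subalgebra of $\End_R(R[M])$ generated by the operators $x_m,y_m$ $(m\in M)$, where
$$x_m(x^u)=x^{u+m},\qquad y_m(x^u)=\begin{cases}x^{u-m}&\text{if }u-m\in M,\\ 0&\text{otherwise.}\end{cases}$$

{\it Example}. $\mS(\N^n)$ is the algebra $\mS_n=R\langle x,y\,|\,yx=1\rangle^{\ot n}$ of \cite{B1}. Indeed, the monomials $x^\alpha y^\beta$ span $\mS_n$, and they act on $R[\N^n]$ by linearly independent operators (apply a linear relation to $x^\beta$ for a minimal $\beta$ occurring in it).

\medskip

The main theorem of \cite{B2} says that, over a field of characteristic zero,
\begin{equation}\label{bav}
\Aut(\mS_n)=S_n\ltimes\mT^n\ltimes\Inn(\mS_n).
\end{equation}
The case $n=1$ goes back to Gerritzen \cite{Ge}; see also \cite{AAJZ}. Bavula went on to find generators of $\Inn(\mS_n)$ \cite{B3,B4}, and in \cite{B5} he uses (\ref{bav}) over an arbitrary field. The $C^*$-algebras corresponding to $\mS(M)$ are the Toeplitz (or Wiener--Hopf) algebras of semigroups \cite{MR,CEL,Cu}.

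We extend (\ref{bav}) from $\N^n$ to general monoids, from fields to commutative rings, and from automorphisms to Morita and derived equivalences. Let $\CB(M)$ be the Boolean ring of subsets of $G$ generated by the translates of $M$. Let $\Sym(M)$ be the group of symmetries of the pair $(G,\CB(M))$ modulo translations, and let $\Sym_0(M)$ be the stabilizer of the scissors congruence class $[M]$ (see Section \ref{SYM}). These groups do not depend on $R$. Put $\mT_M:=\Hom(G,R^*)$.

\begin{itemize}
\item (Theorem \ref{main}) {\em Suppose either that $R$ is connected and reduced and $M$ has an order unit, or that $R$ is arbitrary and $M$ is a positive submonoid of $\Z^n$. Then}
$$\Out(\mS(M))\simeq C(R,\Sym_0(M))\ltimes\mW_M,$$
{\em where $\mW_M$ is the group of automorphisms of $R[G]$ defined in (\ref{W}). If $R$ is reduced then $\mW_M=\mT_M$.}

\item (Proposition \ref{sn}, Theorem \ref{affine}) {\em Let $M$ be positive and affine. Then $\Sym(M)=\Aut(M^\sn)$, where $M^\sn$ is the seminormalization. The group $\mW_M$ consists of the automorphisms of $R[G]$ that lie in the torus modulo nilpotent elements and preserve $R[F-F]$ for each face $F$ of $M$.}

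\item (Corollaries \ref{split} and \ref{seminormal}) {\em Let $R$ be connected and reduced. If $M$ is a seminormal positive affine monoid, or the positive cone of a lattice-ordered abelian group with an order unit, then}
$$\Aut(\mS(M))=\Aut(M)\ltimes\mT_M\ltimes\Inn(\mS(M)).$$
\end{itemize}
The last formula fails without an order unit (see the end of Section \ref{AUT}).

To state the result for $\mS_n$, let $\mW$ be the group of substitutions $x\mapsto\sum_ja_jx^j$ of $R[x,x^{-1}]$ in which $a_1$ is a unit and the other $a_j$ are nilpotent.

\begin{itemize}
\item (Corollaries \ref{Sn} and \ref{dpic}) {\em Over every commutative ring $R$,}
$$\Out(\mS_n)\simeq C(R,S_n)\ltimes\mW^n,\qquad \DPic(\mS_n)\simeq C(R,\Z)\times\Pic(R)\times\Out(\mS_n).$$
{\em Formula (\ref{bav}) holds iff $R$ is reduced and, when $n>1$, connected.}

\item (Corollary \ref{dpic}) {\em For all $R$ and $M$, an algebra derived equivalent to $\mS(M)$ is Morita equivalent to it. For positive affine monoids $M$ and $M'$, the $K$-algebras $\mS(M)$ and $\mS(M')$ are derived equivalent iff $M^\sn\simeq M'^{\,\sn}$.}
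\end{itemize}
For $n=1$ and $R=K[\varepsilon]/(\varepsilon^2)$, the first statement recovers the description of the outer derivations of $\mS_1$ \cite{Ge,Lo}. The second statement resembles known results on local, commutative and Azumaya algebras \cite{Ye,RZ,Ne}.

The proof of (\ref{bav}) in \cite{B2} rests on the height one primes, the unique faithful simple module, the index and a membership criterion. For general monoids we argue differently. The algebra $\mS(M)$ is a corner of a skew group algebra $B$ of $G$. The first step is to show that $B$, together with the action of $R[G]$ on it, can be recovered from the module category of $\mS(M)$ (Theorem \ref{lift}). The second step is to show that, over a reduced ring, an idempotent of $B$ which commutes with all its $G$-conjugates is diagonal (Lemma \ref{diag}). Nilpotent elements are then handled by Lemma \ref{nilp}. Bavula's membership criterion, extended to affine monoids (Theorem \ref{memb}), serves to make the answer explicit.

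We do not decide whether $\Aut(\mS(M))\ra\Out(\mS(M))$ splits when $R$ is not reduced or when $\Sym_0(M)\neq\Aut(M)$.

Section \ref{PREL} introduces the algebra $B$, and Section \ref{LIFT} carries out the first step. The combinatorial groups are studied in Section \ref{SYM}. The main theorem is proved in Section \ref{AUT} and specialized to affine monoids in Section \ref{MEMB}. Derived equivalences are treated in Section \ref{DER}.

\section{Preliminaries on the algebras $\mS(M)$}\label{PREL}

In this section, $\mS(M)$ is realized as a corner of a skew group algebra. The construction is the algebraic form of a standard one for semigroup $C^*$-algebras \cite{MR,CEL}.

\begin{lemma}\label{unit}
If $G$ has finite rank then $M$ has an order unit.
\end{lemma}

{\it Proof}. Let $m_1,\ldots,m_n\in M$ be a basis of $\Q\ot G$, and let $e:=\sum m_i$. Given $b\in M$, choose $j,k\geq1$ with $j(ke-b)\in\sum\N m_i$. Then $jke-b=j(ke-b)+(j-1)b\in M$. $\Box$

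\medskip

Put $L:=R[G]$. We use the following well-known facts (see \cite{Gi}). The group $G$ can be totally ordered. The idempotents of $L$ lie in $R$. If $R$ is reduced then each unit of $L$ takes the form $rx^g$ on the factors of a suitable decomposition $R=R_1\times\cdots\times R_s$. Finally, $\Pic(K[G])=0$, since $K[G]$ is a directed union of Laurent polynomial algebras. The words `decomposing $R$' will mean passing to the factors of a finite product decomposition.

\medskip

{\bf The algebra $B$}. Regard $L$ as a subalgebra of $\End_R(L)$ via multiplication. For $X\subseteq G$, let $1_X\in\End_R(L)$ be the projection onto $R[X]:=\bigoplus_{u\in X}Rx^u$ along $R[G\setminus X]$. Then $x^g1_Xx^{-g}=1_{g+X}$. An operator $a$ has {\em degrees in} $S\subseteq G$ if $a(x^u)\in R[u+S]$ for all $u$. If this holds for a finite set $S$, we call $a$ a {\em band} operator.

Let $\CB=\CB(M)$ be the smallest family of subsets of $G$ that contains all $g+M$ and is closed under finite unions, intersections and differences. Put
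$$D:=\sum_{X\in\CB}R1_X,\qquad B:=\bigoplus_{g\in G}x^gD,\qquad p:=1_M,\qquad A:=\mS(M).$$
Then $B$ is a $G$-graded algebra, in general without $1$, and $LBL=B$. We view elements of $D$ as functions on $G$. We identify $x_m$ with $x^mp$, $y_m$ with $px^{-m}$, and the identity of $A$ with $p$.

Finitely many translates of $M$ always lie in a single translate, and they always contain a common set $m+M$ with $m\in M$. So each $X\in\CB$ lies in a translate of $M$. Moreover, $X$ either contains a translate of $M$ or is disjoint from one, but not both. We call $X$ {\em large} in the first case and {\em small} in the second. A set is large iff it meets each of its own translates.

For $b\in B$, there is a unique $\ov b\in L$ such that $b1_{m+M}=\ov b1_{m+M}$ for some $m\in M$. It is $x^g$ or $0$ for $b=x^g1_X$, according as $X$ is large or small. The map $b\mapsto\ov b$ is a homomorphism of graded algebras and of $L$-bimodules. Put $\ga:=\{a\in A\,|\,\ov a=0\}$.

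\begin{lemma}\label{basic}
\begin{enumerate}
\item $A=pBp$, $BpB=B$ and $A/\ga=L$.
\item The algebras $A$ and $B$ are flat over $R$, and their formation commutes with any change of the ring $R$.
\item For finitely many $a_i\in\ga$, there is $m\in M$ such that $a_ix_m=y_ma_i=0$ for all $i$. If $e$ is an order unit, one can take $m=ke$ for any large $k$.
\item $\ga$ is the smallest ideal of $A$ with a stably finite factor algebra.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. If $g=a-b$ with $a,b\in M$ then $px^gp=y_bx_a\in A$. Hence $p1_{g+M}=(px^gp)(px^{-g}p)\in A$, and so $p1_X\in A$ for all $X\in\CB$. Therefore $px^g1_Xp=(px^gp)(p1_X)\in A$. The other two equalities follow from $1_{g+M}=(x^gp)(px^{-g})$ and $\ov{px^gp}=x^g$.

2. Finitely many sets of $\CB$ are unions of members of a finite family of disjoint nonempty sets of $\CB$. The projections of the latter are linearly independent over any ring. So $D$ is a directed union of free modules, compatibly with change of rings. The assertion follows for $B$ and for its direct summand $A$.

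3. Each $a_i$ is a linear combination of elements $x^g1_X$ with $X$ small. Choose $m$ such that $m+M$ is disjoint from all the sets $X$ and $g+X$ involved. Any element of $m+M$ serves equally well.

4. The commutative algebra $L$ is stably finite. Since $y_mx_m=1$, the elements $1-x_my_m$ vanish in every stably finite factor algebra. They generate $\ga$, by statement 3. $\Box$

\medskip

Transposition of matrices is an anti-automorphism of $B$ that fixes $p$ and sends $x^g1_X$ to $1_Xx^{-g}$. So the results below have left-right symmetric versions. Two idempotents $q,q'\in B$ are {\em equivalent}, $q\sim q'$, if $q=vw$ and $q'=wv$ for some $v,w\in B$. This means that $Bq\simeq Bq'$ or, equivalently, that $qB\simeq q'B$.

\section{Invertible bimodules and standard isomorphisms}\label{LIFT}

In this section, $R$ is arbitrary and $M$, $M'$ are monoids with order units. Objects attached to $M'$ carry a prime. We show that every isomorphism $A\ra A'$ comes from an isomorphism $B\ra B'$ that respects the group algebras.

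Fix an order unit $e$ of $M$. Consider the $(L,A)$-bimodule $E:=Bp$ and the $(A,L)$-bimodule $E^\vee:=pB$. Each set of $\CB$ lies in some $-ke+M$, so there are ascending unions
\begin{equation}\label{unions}
E=\bigcup_{k}x^{-ke}A,\qquad E^\vee=\bigcup_kAx^{ke},\qquad B=\bigcup_kx^{-ke}Ax^{ke}.
\end{equation}
The module $x^{-ke}A$ is free on the generator $x^{-ke}p=x^{-(k+1)e}p\cdot x_e$. It follows that multiplication $E\ot_AE^\vee\ra B$ is bijective, and that $E/E\ga=L=E^\vee/\ga E^\vee$.

For an $(L,A)$-bimodule $Y$, put $\ov Y:=Y/Y\ga$ and
$$Z(\ov Y):=\{z\in\ov Y\,|\,lz=zl\text{ for all }l\in L\}=\Hom_{L-L}(L,\ov Y).$$

\begin{lemma}\label{univ}
The map $\Hom_{L-A}(E,Y)\ra Z(\ov Y)$, $f\mapsto\ov{f(p)}$, is a bijection.
\end{lemma}

{\it Proof}. Consider the commuting maps $\Phi_m:Y\ra Y$, $w\mapsto x^{-m}wx_m$ $(m\in M)$. All of them fix $f(p)$. Conversely, if all of them fix $w$ then, by (\ref{unions}), the rule $x^{-ke}a\mapsto x^{-ke}wa$ defines the unique bimodule homomorphism with $p\mapsto w$.

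By Lemma \ref{basic}.(3), $\Phi_e$ is locally nilpotent on $Y\ga$, so $1-\Phi_e$ is bijective on $Y\ga$. Hence each $z\in Z(\ov Y)$ has exactly one preimage $w$ fixed by $\Phi_e$. The element $\Phi_m(w)$ is another such preimage, so $\Phi_m(w)=w$. $\Box$

\medskip

{\it Definition}. An algebra isomorphism $\s:B\ra B'$ is {\em standard} if there is an algebra isomorphism $\g:L\ra L'$, necessarily unique, such that
$$\s(l_1bl_2)=\g(l_1)\s(b)\g(l_2)\qquad(l_1,l_2\in L,\ b\in B).$$
We then say that $\s$ lies {\em over} $\g$.

\medskip

For example, $\omega_u:b\mapsto ubu^{-1}$ is standard over the identity for each $u\in L^*$. To a standard isomorphism we attach the $(A',A)$-bimodule
$$T_\s:=p'B'\s(p),$$
on which $A$ acts through $\s$. Each of $p'$ and $\s(p)$ generates $B'$ as an ideal. Hence $T_\s$ is invertible, and $T_{\s_1}\ot T_{\s_2}\simeq T_{\s_1\s_2}$ via $t_1\ot t_2\mapsto t_1\s_1(t_2)$.

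\begin{theorem}\label{lift}
Let $T$ be an invertible $(A',A)$-bimodule.
\begin{enumerate}
\item $\ga'T=T\ga$, and $\ov T:=T/T\ga$ is an invertible $(L',L)$-bimodule. There is an isomorphism of $(L',A)$-bimodules $\ov T\ot_LE\simeq E'\ot_{A'}T$ which induces the identity of $\ov T$ modulo $\ga$.
\item $T\simeq T_\s$ for some standard isomorphism $\s$ iff $\ov T$ is a free $L'$-module.
\item $T_{\s_1}\simeq T_{\s_2}$ iff $\s_1=\omega_u\s_2$ for some $u\in L'^*$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. The relation $I'T=TI$ is an order-preserving bijection between the ideals of $A'$ and those of $A$, and $T/TI$ is an invertible $(A'/I',A/I)$-bimodule. Stable finiteness is Morita invariant, so $\ga'T=T\ga$ by Lemma \ref{basic}.(4).

The functor $\Psi(Y):=\ov T^{\,-1}\ot_{L'}Y\ot_{A'}T$ is an equivalence from $(L',A')$-bimodules to $(L,A)$-bimodules. Since $\ov{\Psi(Y)}=\ov T^{\,-1}\ot_{L'}\ov Y\ot_{L'}\ov T$, Lemma \ref{univ} gives natural bijections
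$$\Hom(\Psi(E'),\Psi(Y))=\Hom(E',Y)=Z(\ov Y)=Z(\ov{\Psi(Y)})=\Hom(E,\Psi(Y)).$$
By the Yoneda lemma, the identity of $\Psi(E')$ corresponds to an isomorphism $E\ra\Psi(E')$. Modulo $\ga$, it sends $1$ to $1$. Now tensor with $\ov T$.

2. The idempotent $\ov{\s(p)}$ generates the ideal $L'$, so it equals $1$. Hence $T_\s/\ga'T_\s\simeq L'$.

Conversely, let $\ov T$ be free. Its endomorphism ring is commutative, so it has a single free generator $\tau$, and $\tau l=\g(l)\tau$ for an isomorphism $\g:L\ra L'$. Let $T^*$ be the inverse bimodule. Write the associative Morita pairings of $T$ and $T^*$ as products, and let $\tau^*\in\ov{T^*}$ satisfy $\tau^*\tau=1$ and $\tau\tau^*=1$. Statement 1 and its symmetric version give bijections
\begin{align*}
\theta&:E\ra E'\ot_{A'}T,&\theta(l\xi a)&=\g(l)\theta(\xi)a,&\ov{\theta(p)}&=\tau,\\
\theta^\vee&:E^\vee\ra T^*\ot_{A'}E'^\vee,&\theta^\vee(a\eta l)&=a\theta^\vee(\eta)\g(l),&\ov{\theta^\vee(p)}&=\tau^*.
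\end{align*}
Define an $L'$-balanced pairing with values in $A$ by $\langle t^*\ot\eta',\xi'\ot t\rangle:=t^*(\eta'\xi')t$, and put $c:=\langle\theta^\vee(p),\theta(p)\rangle$. Then $\ov c=1$ and, for all $m\in M$,
$$y_mcx_m=\langle\theta^\vee(px^{-m}),\theta(x^mp)\rangle=c.$$
By Lemma \ref{basic}.(3), $c-1=y_m(c-1)x_m=0$ for a suitable $m$. Writing $\eta=a_1x^{ke}$ and $\xi=x^{-ke}a_2$, we deduce that
\begin{equation}\label{pair}
\langle\theta^\vee(\eta),\theta(\xi)\rangle=\eta\xi\qquad(\eta\in E^\vee,\ \xi\in E).
\end{equation}
Let $\s$ be the bijection
$$B=E\ot_AE^\vee\xrightarrow{\ \theta\ot\theta^\vee\ }E'\ot_{A'}T\ot_AT^*\ot_{A'}E'^\vee=E'\ot_{A'}E'^\vee=B'.$$
The product in $B$ is $(\xi\ot\eta)(\xi_1\ot\eta_1)=\xi(\eta\xi_1)\ot\eta_1$. So (\ref{pair}) shows that $\s$ is multiplicative and that $\theta(b\xi)=\s(b)\theta(\xi)$. By construction, $\s$ is standard over $\g$. The map $\theta\s^{-1}:B'\s(p)\ra E'\ot_{A'}T$ is an isomorphism of $(B',A)$-bimodules. Multiplying by $p'$ on the left gives $T_\s\simeq T$.

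3. We may assume that $M=M'$ and $\s_2=\id$; write $\s=\s_1$. The map $t\mapsto tu$ is an isomorphism $T_{\omega_u}\ra A$.

Conversely, let $T_\s\simeq A$. Tensoring with $E$ gives $B\s(p)\simeq E$. Composing with $\s:E\ra B\s(p)$, we get a right $A$-linear bijection $\psi:E\ra E$ such that $\psi(b\xi)=\s(b)\psi(\xi)$. Since $E=BE$, also $\psi(l\xi)=\g(l)\psi(\xi)$. On $\ov E=L$, the map $\psi$ is multiplication by a unit $u$, and this forces $\g=\id$. By Lemma \ref{univ}, $\psi(\xi)=u\xi$. Thus $ub-\s(b)u$ annihilates $E$, hence also $EE^\vee=B$, and so it is zero. $\Box$

\medskip

Let $\Sigma(M)$ be the group of standard automorphisms of $B$ modulo $\{\omega_u\,|\,u\in L^*\}$. By Theorem \ref{lift}, it is a subgroup of the group $\Pic(A)$ of isomorphism classes of invertible bimodules.

\begin{corollary}\label{out}
The algebras $A$ and $A'$ are isomorphic iff there is a standard isomorphism $\s$ with $\s(p)\sim p'$. Moreover,
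$$\Out(A)\simeq\{\s\in\Sigma(M)\,|\,\s(p)\sim p\}.$$
If $\s$ lies over $\g$ then the corresponding automorphisms of $A$ induce $\g$ on $A/\ga$.
\end{corollary}

{\it Proof}. Isomorphisms $A\ra A'$, up to inner automorphisms, correspond to the classes of invertible bimodules that are isomorphic to $A'$ as left modules. By Theorem \ref{lift}.(2), such a bimodule is some $T_\s$. The left module $T_\s$ is isomorphic to $A'$ iff $B'\s(p)\simeq B'p'$, that is, iff $p'=vw$ and $\s(p)=wv$ for some $v,w\in B'$. The corresponding isomorphism is $a\mapsto v\s(a)w$. It sends $x_m$ to an element with image $\g(x^m)$ in $L'$. $\Box$

\section{The groups $\Sym(M)$ and $\CK(M)$}\label{SYM}

In this section, we define the discrete part of the group of automorphisms and decide when two projections $1_X$ and $1_Y$ of large sets are equivalent. The monoids are again assumed to have order units.

\medskip

{\it Definition}. A {\em similarity} from $M$ to $M'$ is a pair $(\alpha,h)$, where $\alpha:G\ra G'$ is a group isomorphism and $h:\CB\ra\CB'$ is an isomorphism of Boolean rings such that $h(g+X)=\alpha(g)+h(X)$. The group $\Sym(M)$ is the group of similarities from $M$ to itself modulo the normal subgroup of {\em translations} $(\id,X\mapsto g+X)$.

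The abelian group $\CK(M)$ has generators $[X]$, $X\in\CB$, and relations $[g+X]=[X]$ and $[X\cup Y]=[X]+[Y]$ for disjoint $X,Y$. The group $\Sym(M)$ acts on it, and $\Sym_0(M)$ is the stabilizer of $[M]$.

\medskip

Clearly, $\Aut(M)\subseteq\Sym_0(M)$. A similarity sends large sets to large sets. It defines the standard isomorphism
$$\s_{\alpha,h}:B\ra B',\qquad x^g1_X\mapsto x^{\alpha(g)}1_{h(X)}.$$

\begin{proposition}\label{lattice}
If $M$ is the positive cone of a lattice-ordered abelian group then $\Sym(M)=\Aut(M)$.
\end{proposition}

{\it Proof}. Let $(\alpha,h)$ be a similarity and $X:=h(M)$. Intersections of finitely many translates of $M$ are translates of $M$. So $X$ is a finite union of nonempty sets $(u_i+M)\setminus\bigcup_j(v_{ij}+M)$, and each of them contains its $u_i$. Hence $\inf X=\bigwedge_iu_i$ exists.

For $m\in M$, we have $\alpha(m)+X\subseteq X$, and so $\alpha(m)+\inf X\geq\inf X$. Thus $\alpha(M)\subseteq M$, and the inverse similarity gives $\alpha(M)=M$. Now $X+M\subseteq X$, so $X=\bigcup_i(u_i+M)$ and $M=\bigcup_ih^{-1}(u_i+M)$. Each set in the last union is stable under adding $M$, and one of them contains $0$. That one equals $M$. So $h(M)=u_i+M$, and $(\alpha,h)$ is the product of $\alpha\in\Aut(M)$ and a translation. $\Box$

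\begin{proposition}\label{K0}
Let $X,Y\in\CB$ be large. Then $1_X\sim1_Y$ iff $[X]=[Y]$ in $\CK(M)$.
\end{proposition}

{\it Proof}. $(\Leftarrow)$ For $U\in\CB$, let $\langle U\rangle$ be the isomorphism class of the right module $1_UB$. It is additive in $U$ and invariant under translations. Let $H$ be the set of classes $\langle M\rangle+a$, where $a$ is a sum of classes of small sets. The operation
$$(\langle M\rangle+a)*(\langle M\rangle+b):=\langle M\rangle+a+b$$
is well defined and has neutral element $\langle M\rangle$.

After a translation, a small set $U$ lies in $M\setminus(m+M)$ for some $m\in M$. Let $U'$ be its complement there. Then $\langle M\rangle+\langle U\rangle+\langle U'\rangle=\langle M\rangle$, so $H$ is a group. Send a large set $U$ to $\langle U\rangle\in H$ and a small set $U$ to $\langle M\rangle+\langle U\rangle$. Two large sets are never disjoint, so this defines a homomorphism $\CK(M)\ra H$. Hence $\langle X\rangle=\langle Y\rangle$.

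$(\Rightarrow)$ Passing to a residue field, assume that $R=K$. Let $D^+=K\oplus D$ be obtained by adjoining an identity, so that $B\subseteq D^+\rtimes G$. The ring $D^+$ is a directed union of finite products of copies of $K$. Hence its negative $K$-groups vanish, and the group of $G$-coinvariants of $K_0(D^+)$ is $\Z\oplus\CK(M)$.

We use two theorems on assembly maps in algebraic $K$-theory with coefficients in additive $G$-categories; this setting includes skew group rings.
\begin{itemize}
\item The assembly map for the family of virtually cyclic subgroups is bijective for finitely generated abelian groups and for their directed colimits \cite{BFL}.
\item The relative assembly map from the family of finite subgroups to that of virtually cyclic subgroups is split injective \cite[Theorem 0.1]{LS}.
\end{itemize}
As $G$ is abelian and torsion-free, the map $H_0^G(EG;{\bf K}_{D^+})\ra K_0(D^+\rtimes G)$ is therefore injective. By the Atiyah--Hirzebruch spectral sequence and the vanishing of the negative $K$-groups, this is the natural map from $H_0(G;K_0(D^+))=\Z\oplus\CK(M)$. Equivalent idempotents have the same class in $K_0$, so $[X]=[Y]$. $\Box$

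\medskip

{\it Remark}. The implication $(\Rightarrow)$ is not needed to find $\Out(A)$ when $\Sym(M)=\Aut(M)$, for example when $M=\N^n$.

\section{The group of automorphisms of the algebra $\mS(M)$}\label{AUT}

In this section, we find the standard isomorphisms and deduce Theorem \ref{main}.

\medskip

{\bf The group $\mW_M$}. An algebra automorphism $\g$ of $L$ is an element of $\End_R(L)$. If $\g B\g^{-1}=B$ then $\Ad(\g):b\mapsto\g b\g^{-1}$ is a standard automorphism over $\g$. Put
\begin{equation}\label{W}
\mW_M:=\{\g\in\Aut(L)\,|\,\g B\g^{-1}=B,\ \ \g(x^g)\in R^*x^g+\nil(R)L\text{ for all }g\in G\}.
\end{equation}
This group contains $\mT_M$, where a character $\chi$ acts by $x^g\mapsto\chi(g)x^g$. The corresponding automorphism of $B$ is $t_\chi:x^g1_X\mapsto\chi(g)x^g1_X$. If $R$ is reduced then $\mW_M=\mT_M$.

\begin{lemma}\label{diag}
Let $R$ be reduced. If an idempotent $q\in B$ commutes with $x^gqx^{-g}$ for all $g\in G$ then $q\in D$.
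\end{lemma}

{\it Proof}. Write $q=\sum x^gf_g$ with $f_g\in D$, and suppose that $q\notin D$. Order $G$ so that the largest $d$ with $f:=f_d\neq0$ is positive. Compare the components of degree $2d$ in the equalities $q^2=q$ and $q(x^{-d}qx^d)=(x^{-d}qx^d)q$. This gives, for all $u\in G$,
$$f(u+d)f(u)=0,\qquad f(u+d)^2=f(u+2d)f(u).$$
Hence $f(u+d)^3=0$ for all $u$, and so $f=0$, a contradiction. $\Box$

\begin{proposition}\label{reduced}
Let $R$ be reduced and let $\s:B\ra B'$ be a standard isomorphism. If $R$ is connected then $\s=\s_{\alpha,h}t_\chi$ for a unique similarity $(\alpha,h)$ and a unique $\chi\in\mT_M$. If $G$ is finitely generated then the same holds without connectedness, after decomposing $R$.
\end{proposition}

{\it Proof}. Let $\s$ lie over $\g$. By the description of the units of $L'$, we have $\g(x^g)=\chi(g)x^{\alpha(g)}$ for a character $\chi$ and an isomorphism $\alpha$. (In the second case, decompose $R$ to achieve this on a basis of $G$.) Then
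$$x^{\alpha(g)}\s(1_X)x^{-\alpha(g)}=\s(1_{g+X}).$$
By Lemma \ref{diag}, $\s(p)\in D'$, and likewise $\s^{-1}(p')\in D$. These two functions take finitely many values, all of them idempotents. After a further decomposition in the second case, the values are $0$ and $1$.

The translates of $M$ generate $\CB$, and those of $M'$ generate $\CB'$. Hence $\s(1_X)=1_{h(X)}$ for an isomorphism $h:\CB\ra\CB'$, and $\s=\s_{\alpha,h}t_\chi$. Uniqueness is clear. $\Box$

\begin{lemma}\label{nilp}
Let $M$ be a positive submonoid of $\Z^n$, and let $\s$ be a standard automorphism over $\g$ which is the identity modulo $\nil(R)$. Then $\g\in\mW_M$ and $\s=\omega_u\Ad(\g)$ for some $u\in L^*$.
\end{lemma}

{\it Proof}. Consider the element $\s(p)-p$ and the elements $x^{-g}\g(x^g)-1$, where $g$ runs through a basis of $G$ and its negatives. Their matrix entries form a finite set of nilpotent elements, and so they generate an ideal $\gn$ of $R$ with $\gn^r=0$ for some $r$. Their degrees lie in a finite set $S_1\ni0$. Put $S_0:=\{0\}$ and $S_{i+1}:=S_i+S_1$. Let $V_i$ be the module of all operators with degrees in $S_i$.

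The sum $\sum_i\gn^iV_i$ is an algebra stable under conjugation by all $x^g$. It contains $\s(p)$ and, by multiplicativity, all $x^{-g}\g(x^g)$. So it contains all $\s(1_{g+M})=\g(x^g)\s(p)\g(x^{-g})$, and hence all $\s(1_X)$. Thus all $\s(1_X)$ have degrees in the single finite set $S:=S_r$. Also, $\s(1_X)-1_X\in\gn B$.

Since $M$ is positive, for each $s\neq0$ one of the sets $M$ and $M\setminus(s+M)$ contains $0$ but not $s$. So there is $Y\in\CB$ with $Y\cap S=\{0\}$. For $X\in\CB$ with $0\in X\subseteq Y$, the element $\s(1_X)(1)\in R[S]$ is congruent to $1$ modulo $\gn$. Let $u_X$ be its scalar multiple with constant term $1$. The difference $w:=u_X-u_Y$ satisfies $1_Yw=0$ and $\s(1_Y)w=w$. Hence
$$w=(\s(1_Y)-1_Y)^rw=0.$$
So all $u_X$ are equal to one unit $u$ of $L$.

Now let $X\in\CB$ be arbitrary. Using $u=u_{X\cap Y}$ if $0\in X$, and $u=u_{Y\setminus X}$ otherwise, we see that $\s(1_X)$ sends $u$ to $u$ in the first case and to $0$ in the second. Let $\varphi$ be the bijection $l\mapsto u\g(l)$ of $L$. Then
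$$\s(1_X)\varphi(x^g)=\g(x^g)\,\s(1_{X-g})(u)=\varphi(1_X(x^g)).$$
Therefore $\s(b)\varphi=\varphi b$ for all $b\in B$, which is the assertion. $\Box$

\begin{theorem}\label{main}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $R$ is connected and reduced, and $M$ has an order unit;
\item[(b)] $R$ is arbitrary, and $M$ is a positive submonoid of $\Z^n$.
\end{enumerate}
Then
$$\Sigma(M)\simeq C(R,\Sym(M))\ltimes\mW_M,\qquad \Out(\mS(M))\simeq C(R,\Sym_0(M))\ltimes\mW_M.$$
\end{theorem}

{\it Proof}. In case (a), the automorphisms $\omega_u$ are exactly those defined by translations. So the first isomorphism is Proposition \ref{reduced}.

In case (b), map $\mW_M$ to $\Sigma(M)$ by $\Ad$, and map $C(R,\Sym(M))$ to $\Sigma(M)$ by applying the automorphisms $\s_{\alpha,h}$ on the factors of $R$. Let $\s$ be a standard automorphism, and apply Proposition \ref{reduced} to its reduction modulo $\nil(R)$. Decompositions of $R/\nil(R)$ lift to $R$, and so do characters of the free abelian group $G$. By Lemma \ref{nilp}, the class of $\s$ is a product $s\,\Ad(\g)$ with $s\in C(R,\Sym(M))$ and $\g\in\mW_M$.

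If such a product is trivial in $\Sigma(M)$ then $s=1$, by case (a) for the residue fields of $R$. Then $\g=\id$, since each $\omega_u$ lies over the identity. By Lemma \ref{nilp}, the image of $\mW_M$ consists of the classes of the standard automorphisms that reduce to some $t_\chi$ modulo $\nil(R)$. It is therefore normalized by the similarities. This proves the first isomorphism.

For $\g\in\mW_M$, the idempotents $\g p\g^{-1}$ and $p$ are congruent modulo a nilpotent ideal of $B$, and so they are equivalent. Hence $\s_{\alpha,h}\Ad(\g)(p)\sim1_{h(M)}$. The second isomorphism now follows from Corollary \ref{out} and Proposition \ref{K0}, applied to each factor of $R$. $\Box$

\begin{corollary}\label{split}
In case (a), suppose that $\Sym(M)=\Aut(M)$; for example, let $M$ be the positive cone of a lattice-ordered abelian group. Then
$$\Aut(\mS(M))=\Aut(M)\ltimes\mT_M\ltimes\Inn(\mS(M)).$$
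\end{corollary}

{\it Proof}. The group $\Aut(M)\ltimes\mT_M$ acts on $B$ fixing $p$, and so it acts on $A$. By Theorem \ref{main}, it maps isomorphically onto $\Out(A)$. The example is Proposition \ref{lattice}. $\Box$

\begin{corollary}\label{field}
Let $R=K$, and let $M$ and $M'$ have order units.
\begin{enumerate}
\item $\Pic(\mS(M))\simeq\Sym(M)\ltimes\mT_M$.
\item The algebras $\mS(M)$ and $\mS(M')$ are Morita equivalent iff there is a similarity $(\alpha,h)$ from $M$ to $M'$. They are isomorphic iff there is one with $[h(M)]=[M']$.
\end{enumerate}
\end{corollary}

{\it Proof}. Since $\Pic(K[G'])=0$, every invertible bimodule is some $T_\s$, by Theorem \ref{lift}.(2). Apply Proposition \ref{reduced}, Corollary \ref{out} and Proposition \ref{K0}. $\Box$

\medskip

{\it Example}. The order unit cannot be omitted in Corollary \ref{split}. The monoid $M=\bigoplus_{i\geq1}\N$ is the positive cone of a lattice-ordered group, and $\mS(M)=\bigcup_n\mS_n$. Conjugate the $i$th tensor factor by the unit $1+(1-x_iy_i)y_i$, for all $i$ at once. The resulting automorphism is the identity modulo $\ga$. So, if it belonged to $\Aut(M)\ltimes\mT_M\ltimes\Inn(\mS(M))$, it would be inner. But it moves every $x_i$, whereas an inner automorphism moves only finitely many.

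\section{A membership criterion and affine monoids}\label{MEMB}

In this section, $M$ is a positive affine monoid and $R$ is arbitrary. We compute $\Sym(M)$, $\mW_M$ and $\Pic(\mS(M))$. For the basic facts on affine monoids used here, see \cite[Chapter 2]{BG}.

An {\em ideal} of $M$ is a possibly empty subset $I\subseteq M$ with $I+M\subseteq I$. Ideals satisfy the ascending chain condition, and so they belong to $\CB$. A {\em face} is a submonoid $F$ whose complement in $M$ is an ideal. Thus all faces, including $\{0\}$, belong to $\CB$. Put $L_F:=R[F-F]$. The sets $f+F$ with $f\in F$ are the {\em tails} of $F$; finitely many tails contain a common one.

An operator $a\in\End_R(L)$ is {\em $F$-negligible} if, for each $u\in G$, we have $a(x^{u+f})=0$ for all $f$ in some tail of $F$. In that case $bac$ is $F$-negligible for every operator $b$ and every band operator $c$. An $L_F$-linear, $F$-negligible operator is zero.

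The next theorem is a version, for affine monoids, of the Membership Criterion for $\mS_n$ in \cite[Section 6]{B2}. Its proof uses the usual construction of a prime filtration.

\begin{theorem}\label{memb}
An operator $a\in\End_R(L)$ belongs to $B$ iff
\begin{enumerate}
\item $a=a1_{v+M}$ for some $v\in G$, and
\item for each face $F$, the operator $a$ is the sum of an $L_F$-linear operator and an $F$-negligible one.
\end{enumerate}
\end{theorem}

{\it Proof}. $(\Rightarrow)$ It suffices to treat $a=1_X$ with $X\in\CB$. Condition 1 is clear. For each $u$, the truth value of `$u+f\in X$' is constant on a tail of $F$: this holds for translates of $M$ and is preserved by Boolean operations. The set $X_F$ of those $u$ for which this value is `true' is invariant under $F-F$. So $1_{X_F}$ is $L_F$-linear, and $1_X-1_{X_F}$ is $F$-negligible.

$(\Leftarrow)$ Replacing $a$ by $ax^v$, assume that $v=0$. Let $I$ be maximal among the ideals of $M$ with $a1_I\in B$, and suppose that $I\neq M$. Choose $u\in M\setminus I$ for which the ideal $I_u:=\{m\in M\,|\,u+m\in I\}$ is maximal. If $m\in M\setminus I_u$ then $I_{u+m}=I_u$ by maximality. Hence $F:=M\setminus I_u$ is closed under addition, and so it is a face.

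By condition 2, there are $f\in F$ and $l\in L$ such that $a(x^w)=lx^w$ for all $w\in u+f+F$. The ideal $I':=I\cup(u+f+M)$ satisfies $I'\setminus I=u+f+F$. Therefore $a1_{I'}=a1_I+l1_{I'\setminus I}\in B$, which contradicts the choice of $I$. $\Box$

\medskip

The {\em seminormalization} of $M$ is
$$M^\sn:=\{g\in G\,|\,kg\in M\text{ for all }k\gg0\},$$
and $M$ is {\em seminormal} if $M=M^\sn$. Normal monoids are seminormal.

\begin{proposition}\label{sn}
Let $M$ and $M'$ be positive affine monoids. The similarities from $M$ to $M'$ are exactly the pairs $(\alpha,X\mapsto v+\alpha(X))$, where $v\in G'$ and $\alpha:G\ra G'$ is an isomorphism with $\alpha(M^\sn)=M'^{\,\sn}$. In particular,
$$\Sym(M)=\Aut(M^\sn),\qquad\Sym_0(M)=\{\alpha\in\Aut(M^\sn)\,|\,[\alpha(M)]=[M]\}.$$
\end{proposition}

{\it Proof}. The minimal nonempty sets of $\CB$ and $\CB'$ are the points. So a similarity satisfies $h(\{0\})=\{v\}$ for some $v$, and then $h(X)=v+\alpha(X)$ for all $X$. It remains to show that, when $G=G'$, we have $\CB(M)=\CB(M')$ iff $M^\sn=M'^{\,\sn}$.

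The normalization of an affine monoid is a finitely generated module over it. Hence $M^\sn$ is a positive affine monoid, and for each face $F$ of $M$ there is $f\in F$ with $f+F^\sn\subseteq F\subseteq F^\sn$. The monoids $M$ and $M^\sn$ span the same real cone, so the faces of $M^\sn$ are the $F^\sn$. Thus $F$ and $F^\sn$ generate the same group, and each tail of one contains a tail of the other. The conditions of Theorem \ref{memb} are therefore the same for $M$ and $M^\sn$. Applying them to the operators $1_X$ gives $\CB(M)=\CB(M^\sn)$.

Conversely, let $\CB(M)=\CB(M')$ and $g\in M^\sn$. If a translate of $M$ contains $kg$ for one $k\in\N$ then it contains $kg$ for all large $k$. So, for every $X\in\CB$, the truth value of `$kg\in X$' is constant for large $k$. Since $M$ lies in a translate of $M'$, the element $g$ lies in the real cone spanned by $M'$. Hence $kg\in M'$ for infinitely many $k\in\N$. Taking $X=M'$ gives $g\in M'^{\,\sn}$. The opposite inclusion follows by symmetry. $\Box$

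\begin{corollary}\label{seminormal}
If $R$ is connected and reduced and $M$ is a seminormal positive affine monoid then $\Aut(\mS(M))=\Aut(M)\ltimes\mT_M\ltimes\Inn(\mS(M))$.
\end{corollary}

{\it Proof}. Combine Proposition \ref{sn} and Corollary \ref{split}. $\Box$

\begin{theorem}\label{affine}
Let $M$ be a positive affine monoid and $R$ any commutative ring.
\begin{enumerate}
\item $\mW_M$ consists of the automorphisms $\g$ of $L$ such that $\g(x^g)\in R^*x^g+\nil(R)L$ for all $g\in G$ and $\g(L_F)=L_F$ for all faces $F$.
\item An automorphism of $\mS(M)$ is inner iff it induces the identity on $\mS(M)/\ga$.
\item $\Pic(\mS(M))\simeq\Pic(R)\times\big(C(R,\Aut(M^\sn))\ltimes\mW_M\big)$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $\g(x^g)\in R^*x^g+\nil(R)L$ for all $g$. Up to scalars, the elements $x^{-g}\g(x^g)$ are products of factors $1+z$, with $z$ taken from a fixed finite set of nilpotent elements of $L$. So $\g$ is a band operator, and likewise $\g^{-1}$. Hence conjugation by $\g^{\pm1}$ preserves both $F$-negligibility and condition 1 of Theorem \ref{memb}. If $\g(L_F)=L_F$ for all $F$, it also preserves $L_F$-linearity, and so $\g B\g^{-1}=B$.

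Conversely, let $\g B\g^{-1}=B$ and $l\in L_F$. By Theorem \ref{memb}, the commutator
$$[\g(l),1_F]=\g\,[l,\g^{-1}1_F\g]\,\g^{-1}$$
is $F$-negligible. So is $1_F-1_{F-F}$. Hence $[\g(l),1_{F-F}]$ is $F$-negligible and $L_F$-linear, and therefore zero. Applying it to $1\in L$ gives $\g(l)\in L_F$. The same argument applies to $\g^{-1}$.

2. By Corollary \ref{out}, the outer automorphism $\s_{\alpha,h}\Ad(\g)$ induces $\alpha\g$ on $L$. If this is the identity then $\alpha=\id$ (reduce to a residue field), and so $\g=\id$. By Proposition \ref{sn}, $h$ is a translation.

3. Put $\epsilon:=1_{\{0\}}$ and $P:=A\epsilon\simeq R[M]$. The ideal $\gf:=A\epsilon A$ has the matrix units $x_u\epsilon y_v$ $(u,v\in M)$ as a basis. For an ideal $I$ of $A$, the matrix entries of its elements generate an ideal $I_0$ of $R$ with $I_0\gf\subseteq I$. If $I_0$ lies in a maximal ideal $\gm$ of $R$ then $I\subseteq\gm A$, by Lemma \ref{basic}.(2). So $\gf$ is the smallest ideal of $A$ contained in no $\gm A$. Consequently $\gf T=T\gf$ for every invertible bimodule $T$.

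It follows that $T\epsilon=\gf T\epsilon$. Using the matrix units, we get $T\ot_AP=T\epsilon\simeq P\ot_R\CL$, where $\CL:=\epsilon T\epsilon$. Similarly, $T^{-1}\ot_AP\simeq P\ot_R\CL'$. Then $P\simeq P\ot_R\CL'\ot_R\CL$, and multiplying by $\epsilon$ shows that $\CL$ is an invertible $R$-module.

Put $T_1:=\CL^{-1}\ot_RT$, so that $T_1\ot_AP\simeq P$. Since $E\ot_AP=B\epsilon\simeq L$, Theorem \ref{lift}.(1) gives isomorphisms of left $L$-modules
$$\ov{T_1}\simeq\ov{T_1}\ot_LE\ot_AP\simeq E\ot_AT_1\ot_AP\simeq L.$$
By Theorem \ref{lift}.(2), $T_1\in\Sigma(M)$. So the homomorphism $\Pic(R)\times\Sigma(M)\ra\Pic(A)$ is surjective. If $\CL\ot_RA\in\Sigma(M)$ then $\CL\ot_RL$ is free, and specializing all $x^g$ to $1$ shows that $\CL$ is free. So the homomorphism is also injective. Now use Theorem \ref{main} and Proposition \ref{sn}. $\Box$

\begin{corollary}\label{Sn}
Over every commutative ring $R$ and for all $n\geq1$,
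$$\Out(\mS_n)\simeq C(R,S_n)\ltimes\mW^n,\qquad\Pic(\mS_n)\simeq\Pic(R)\times\Out(\mS_n).$$
Formula (\ref{bav}) holds iff $R$ is reduced and, when $n>1$, connected.
\end{corollary}

{\it Proof}. The monoid $\N^n$ is seminormal, and $\Aut(\N^n)=S_n$. By Theorem \ref{affine}.(1), the elements of $\mW_{\N^n}$ are the automorphisms acting on each $R[x_i^{\pm1}]$ by a substitution from $\mW$. Every such substitution is an automorphism, because it is an endomorphism of a free $R$-module that is bijective modulo a nilpotent ideal of $R$. Finally, $\mW=R^*$ iff $R$ is reduced, and $C(R,S_n)=S_n$ iff $n=1$ or $R$ is connected. $\Box$

\medskip

{\it Example}. The groups $\Sym_0(M)$ and $\Sym(M)$ can differ. Let
$$G=\{(a,b)\in\Z^2\,|\,a\equiv b\bmod3\},\qquad N=G\cap\N^2,\qquad M=\{(a,b)\in N\,|\,a\neq1\}.$$
Then $M$ is affine, $M^\sn=N$, and $\Aut(N)=\{1,s\}$, where $s$ exchanges the coordinates.

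For $X\in\CB$, let $X_1$ be the set of $a$ such that $(a,b)\in X$ for all large $b\equiv a\bmod3$, and let $X_2:=(sX)_1$. If $X$ is small, these sets are finite, and we put $\nu_i(X):=|X_i|$. If $X$ is large, they differ from $\N$ by finite sets, and we put $\nu_i(X):=|X_i\setminus\N|-|\N\setminus X_i|$. Both $\nu_i$ are additive. Translating a large set by $(a,b)$ lowers them by $a$ and $b$ respectively.

So $\nu_1-\nu_2$ defines a homomorphism $\CK(M)\ra\Z/3\Z$. Its values on $[N]$, $[M]$ and $[sM]$ are $0$, $-1$ and $1$. Therefore, over a field,
$$\Out(\mS(M))=\mT_M,\qquad\Pic(\mS(M))=\Z/2\Z\ltimes\mT_M,$$
and the algebras $\mS(M)$ and $\mS(N)$ are Morita equivalent but not isomorphic.

\section{The derived Picard group of the algebra $\mS(M)$}\label{DER}

In this section, $R$ and $M$ are arbitrary; no order unit is needed. Let $T$ be a bounded complex of finitely generated projective right $A$-modules. Morphisms of such complexes are taken up to homotopy. The complex $T$ is {\em silting} if $\Hom(T,T[i])=0$ for all $i>0$ and the thick subcategory generated by $T$ contains $A$. Tilting complexes are silting.

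\begin{theorem}\label{silt}
Let $T$ be a silting complex over $\mS(M)$. After decomposing $R$, it is homotopy equivalent to a shift of a finitely generated projective generator.
\end{theorem}

Put $\ov T:=T\ot_AL$. For $j\in\Z$, let $J_j$ be the ideal of $L$ generated by all composites of chain maps $L[-j]\ra\ov T\ra L[-j]$.

\begin{lemma}\label{summand}
If $T$ is silting and $J_j=L$ then $T\simeq Q[-j]$ for a finitely generated projective generator $Q$.
\end{lemma}

{\it Proof}. There is a finite direct sum $U$ of copies of $T$ such that the identity of $L[-j]$ factors through $\ov U$. Lift the two maps to $v\in U^j$ and $\lambda\in\Hom_A(U^j,A)$. Then $dv$, $\lambda d$ and $\lambda(v)-1$ are given by finite matrices over $\ga$. By Lemma \ref{basic}.(3), for a suitable $m\in M$,
$$d(vx_m)=0,\qquad(y_m\lambda)d=0,\qquad(y_m\lambda)(vx_m)=1.$$
So $A[-j]$ is a direct summand of $U$.

The silting condition now gives $H^i(T)=0$ for $i>j$ and $H^i(\Hom_A(T,A))=0$ for $i>-j$. The first equality allows us to remove the terms of $T$ above degree $j$ by splitting off contractible summands. The second does the same below degree $j$. Thus $T\simeq Q[-j]$, and $A$ is a direct summand of a power of $Q$. $\Box$

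\medskip

{\bf Proof of Theorem \ref{silt}}. {\it Step 1: $R=K$}. We use the familiar principle that an object without first self-extensions is unchanged by a formal family of automorphisms.

Choose a finitely generated subgroup $G_0\subseteq G$ such that $T=T_0\ot_{A_0}A$, where $A_0$ is the sum of the homogeneous components of $A$ with degrees in $G_0$, and $T_0$ is a bounded complex of finitely generated projective $A_0$-modules. Put $L_0:=K[G_0]$ and $\ov{T_0}:=T_0\ot_{A_0}L_0$. Since $T$ generates, $\ov T$ is not acyclic over the field of fractions of $L$. Hence $\ov{T_0}$ is not acyclic over that of $L_0$. Clearing denominators, we find $j$ and chain maps
$$L_0[-j]\ra\ov{T_0}\ra L_0[-j]$$
whose composite $c=\sum c_gx^g$ is nonzero.

Choose a homomorphism $\ell:G_0\ra\Z$ that is injective on the support of $c$. Multiplying elements of degree $g$ by $(1+t)^{\ell(g)}$ defines compatible algebra homomorphisms $\rho:A_0\ra A[[t]]$ and $\rho:L_0\ra L[[t]]$. The complex $T_0\ot_\rho A[[t]]$ reduces to $T$ modulo $t$. As $t$ lies in the Jacobson radical of $A[[t]]$, this complex has the form $(T[[t]],\,d+td_1+t^2d_2+\cdots)$.

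The first nonzero $d_k$ is a chain map $T\ra T[1]$, so $d_k=ds-sd$ for some $s$ of degree zero. Conjugation by $1+t^ks$ removes this term. These successive conjugations converge $t$-adically, and so $T_0\ot_\rho A[[t]]\simeq(T[[t]],d)$. Passing to $L[[t]]$, we obtain chain maps
$$L[[t]][-j]\ra(\ov T[[t]],d)\ra L[[t]][-j]$$
with composite $\rho(c)=\sum c_g(1+t)^{\ell(g)}x^g$. Therefore the coefficient of each power of $t$ in $\rho(c)$ lies in $J_j$. Distinct powers of $1+t$ are linearly independent over $K$, so the span of these coefficients contains every $c_gx^g$. Thus $J_j=L$, and Lemma \ref{summand} applies.

{\it Step 2: $R$ is arbitrary}. The complex $\Hom_A^\bullet(T,T)$ is a bounded complex of flat $R$-modules with no cohomology in positive degrees. It keeps this property after any change of $R$. So $T\ot_Rk$ is silting for every residue field $k$ of $R$.

By Step 1, for every prime ideal $\gq$ of $L$, the fibre of $\ov T$ at $\gq$ has nonzero cohomology in exactly one degree $j(\gq)$. On a Zariski neighbourhood of $\gq$, the complex $\ov T$ is then homotopy equivalent to a nonzero free module placed in that degree. So $j(\gq)$ is locally constant. The idempotents of $L$ lie in $R$, so after decomposing $R$ we may assume that $j(\gq)=j$ is constant. Then $\ov T[j]$ is homotopy equivalent to a finitely generated projective $L$-module of everywhere positive rank. Its trace ideal $J_j$ is $L$, and Lemma \ref{summand} applies again. $\Box$

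\medskip

The {\em derived Picard group} $\DPic(A)$ consists of the isomorphism classes of two-sided tilting complexes of $A$-bimodules \cite{Ye,RZ}.

\begin{corollary}\label{dpic}
\begin{enumerate}
\item Every algebra derived equivalent to $\mS(M)$ is Morita equivalent to it.
\item $\DPic(\mS(M))\simeq C(R,\Z)\times\Pic(\mS(M))$. In particular,
$$\DPic(\mS_n)\simeq C(R,\Z)\times\Pic(R)\times\big(C(R,S_n)\ltimes\mW^n\big).$$
\item If $R=K$ and $M$ has an order unit then $\DPic(\mS(M))\simeq\Z\times(\Sym(M)\ltimes\mT_M)$.
\item For positive affine monoids $M$ and $M'$, the $K$-algebras $\mS(M)$ and $\mS(M')$ are derived equivalent iff $M^\sn\simeq M'^{\,\sn}$.
\end{enumerate}
\end{corollary}

{\it Proof}. By Rickard's theorem \cite{Ri}, an algebra derived equivalent to $A$ is the endomorphism algebra of a tilting complex over $A$. So statement 1 follows from Theorem \ref{silt}.

A two-sided tilting complex is, on the right, a tilting complex with endomorphism algebra $A$. By Theorem \ref{silt}, uniquely determined shifts on the factors of $R$ turn it into a bimodule that is a progenerator with endomorphism algebra $A$, that is, into an invertible bimodule. Together with Corollary \ref{Sn}, this gives statement 2. Statements 3 and 4 now follow from Corollary \ref{field} and Proposition \ref{sn}. $\Box$

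\end{document}
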